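\documentclass[10pt]{amsart}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fc}{\mathfrak{c}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
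\newtheorem{defn}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}

\begin{document}
\title[Transfer at singular and inseparable elements]{Transfer of Orbital Integrals at Singular and Inseparable Elements over Local Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a local function field of arbitrary characteristic $p$. We prove that functions whose orbital integrals match at strongly regular elements also match at all semisimple elements in the case of cyclic base change, and at all $(G,H)$-regular semisimple elements in the case of endoscopy. This settles Kottwitz's conjectures on singular stable orbital integrals in positive characteristic and removes the regularity hypothesis from the known fundamental lemmas. When $G_{\der}$ is simply connected, we prove the base change identity at every closed conjugacy class, including the inseparable ones. No germ expansion is used. We show instead that orbital integrals, normalized by Euler--Poincar\'e measures, are continuous for a $p$-adic topology on their values.
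\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Main Results}
Let $F$ be a non-archimedean local field whose residue field has characteristic $p$ and cardinality $q$. Fix a uniformizer $\varpi$ and a separable closure $F^s$, and put $\Gamma=\Gal(F^s/F)$. The case of interest is $\mathrm{char}\,F=p$, but characteristic $0$ is allowed until \S\ref{sec:insep}. Let $G$ be a connected reductive $F$-group. Let $E/F$ be a cyclic extension of degree $r$, possibly ramified, with a generator $\theta$ of its Galois group. For $\delta\in G(E)$ put $N\delta=\delta\theta(\delta)\cdots\theta^{r-1}(\delta)$.

For semisimple $\gamma\in G(F)$ let $I_\gamma$ be its connected centralizer. If $N\delta$ is semisimple, let $I_\delta$ be the connected twisted centralizer of $\delta$. For $f\in C_c^\infty(G(F))$ and $\phi\in C_c^\infty(G(E))$ one has
\[
O_\gamma(f)=\int_{I_\gamma(F)\backslash G(F)}f(x^{-1}\gamma x)\,dx,\qquad
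TO_{\delta\theta}(\phi)=\int_{I_\delta(F)\backslash G(E)}\phi(x^{-1}\delta\theta(x))\,dx .
\]
Their stable versions $SO_\gamma(f)$ and $SO_{\delta\theta}(\phi)$ are formed with Kottwitz's signs and with compatible measures; see \S\ref{sec:norms}. The functions $\phi$ and $f$ are \emph{associated at $\gamma$} if
\begin{equation*}\tag{1.1.1}\label{eq:match}
SO_\gamma(f)=\begin{cases}SO_{\delta\theta}(\phi)&\text{if $\gamma$ is a norm of $\delta$,}\\ 0&\text{if $\gamma$ is not a norm.}\end{cases}
\end{equation*}

In characteristic $0$, the base change fundamental lemmas of Clozel \cite{Clo}, Labesse \cite{Lab90} and Haines \cite{Hai09,Hai12} give \eqref{eq:match} at all semisimple elements. They are first proved at regular elements. One then passes to singular elements by the method of Kottwitz \cite[\S3]{Kot88}; see \cite[Prop.~7.2]{Clo}, and \cite{LS90} for endoscopy. That method uses Shalika germs, their homogeneity under the exponential map, and Rogawski's formula for the germ of the identity \cite{Rog}.

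In characteristic $p$, the fundamental lemma has been proved by Feng \cite{Fen} for parahoric centers of $\GL_n$, by Bartling and Ito \cite{BI} for parahoric centers of unramified groups and for spherical endoscopy, and by Jiang \cite{Jia} for centers of depth-zero principal series blocks. All these statements are confined to regular semisimple elements. Jiang traces the restriction to the lack of twisted Shalika germs \cite[\S4.6]{Jia}. Germ expansions in characteristic $p$ are known for $\GL_n$ \cite{Lau,Lem} and for Lie algebras when $p$ is large \cite{GH}. In their usual form they fail already for $\SL_2$ with $p=2$ \cite{Lab25}.

Our first theorem removes the restriction for all groups, all $p$ and all test functions.

\begin{thm}\label{thm:bc}
If $\phi\in C_c^\infty(G(E))$ and $f\in C_c^\infty(G(F))$ are associated at all strongly regular semisimple elements, then they are associated at all semisimple elements.
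\end{thm}

In characteristic $p$ there are also closed conjugacy classes which are not semisimple, such as that of $\left(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\right)\in\GL_2(F)$ for $p=2$. We call their elements \emph{inseparable}. Their centralizers need not be reductive, but we will see that they carry a canonical signed Haar measure, the Euler--Poincar\'e measure. A superscript $\EP$ indicates that this measure is used on the centralizer. For semisimple elements, this normalization accounts exactly for Kottwitz's signs and the compatibility of measures (Lemma \ref{lem:compat}).

\begin{thm}\label{thm:insep}
Assume that $\mathrm{char}\,F=p$ and that $G_\der$ is simply connected. Let $\phi$ and $f$ be associated at all strongly regular semisimple elements. Then for every $\gamma\in G(F)$ whose conjugacy class in $G(F)$ is closed,
\[
\sum_{\gamma'}O^\EP_{\gamma'}(f)=\sum_{\delta}TO^\EP_{\delta\theta}(\phi).
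\]
Here $\gamma'$ runs over the conjugacy classes of $G(F)$ that are $G(F^s)$-conjugate to $\gamma$, and $\delta$ runs over the $\theta$-conjugacy classes of $G(E)$ with $N\delta$ conjugate to $\gamma$ under $G(F^s)$. Both sums are finite, and the second may be empty.
\end{thm}

Next let $(H,s,\eta)$ be an endoscopic datum for $G$, with $\eta:{}^LH\to{}^LG$, and let $\Delta$ be the Langlands--Shelstad transfer factor. The remaining notation in the following theorem is recalled in \S\ref{sec:norms} and \S\ref{sec:endo}.

\begin{thm}\label{thm:endo}
\begin{enumerate}[(a)]
\item For every semisimple $\gamma\in G(F)$ the distribution $SO_\gamma$ is stable. That is, it vanishes on every function whose strongly regular stable orbital integrals vanish.
\item Let $f$ and $f^H$ have $\Delta$-matching orbital integrals at strongly $G$-regular elements. Let $\gamma_H\in H(F)$ be semisimple and $(G,H)$-regular, and let $T_H$ be an elliptic maximal torus of $I_{\gamma_H}$. If $j:T_H\to G$ is an admissible $F$-embedding and $\gamma=j(\gamma_H)$, then
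\[
SO_{\gamma_H}(f^H)=\Delta(\gamma_H,\gamma)\sum_{c\in\cD(I_\gamma)}\kappa(c)\,e(I_{\gamma_c})\,O_{\gamma_c}(f),
\]
where $\Delta(\gamma_H,\gamma)$ is the constant value of $\Delta(t,j(t))$ for strongly $G$-regular $t\in T_H(F)$ near $\gamma_H$. If there is no such embedding, then $SO_{\gamma_H}(f^H)=0$.
\end{enumerate}
\end{thm}

Part (a) is Conjecture 5.3 of \cite{Kot86}, and part (b) is the part of Conjecture 5.5 there that concerns singular elements. Together with the cited results at regular elements, the three theorems give:

\begin{cor}\label{cor:fl}
Over any local function field, the base change identities of \cite[Thm.~1.2, Cor.~1.3]{Jia} and \cite[Thm.~6.2]{BI} hold at all semisimple elements, and at all closed conjugacy classes if $G_\der$ is simply connected. The endoscopic fundamental lemma of \cite{BI} holds at all $(G,H)$-regular semisimple elements.
\end{cor}

Our substitute for germ expansions is a limit formula. Fix an isomorphism of fields $\C\cong\C_p$, and let $|\cdot|_p$ be the resulting absolute value on $\C$. \emph{All limits of complex numbers in this article are taken for $|\cdot|_p$.} Since the orbital integrals in question are finite sums, the identities we prove do not involve this choice.

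\begin{thm}\label{thm:limit}
Let $N\delta$ be semisimple and let $T$ be an elliptic maximal torus of $I_\delta$. For every $\phi\in C_c^\infty(G(E))$,
\[
\lim_{t\to1}TO^\EP_{t\delta\theta}(\phi)=TO^\EP_{\delta\theta}(\phi),
\]
where $t$ runs through the elements of $T(F)$ such that $N(t\delta)$ is strongly regular.
\end{thm}

For example, let $G=\PGL_2$, $E=F$ and $\delta=1$, and let $T$ be unramified. Let $\phi$ be the characteristic function of a hyperspecial subgroup $K$ of volume $1$. The left side counts the vertices in a ball in the tree, of radius $m\to\infty$, and
\[
1+(q+1)\frac{q^m-1}{q-1}\longrightarrow\frac{2}{1-q}.
\]
The limit is indeed the inverse of the Euler--Poincar\'e volume of $K$.

\subsection{Motivations}
The counting of points on moduli of shtukas, and the elliptic part of the trace formula, involve singular classes and inseparable classes as well as regular ones. Thus Jiang has to assume, in his discussion of zeta functions \cite[\S1.2]{Jia}, that his fundamental lemma extends to all semisimple elements. Corollary \ref{cor:fl} proves this assumption. Labesse \cite{Lab25} asks for a substitute for Shalika germs in positive characteristic, and Theorem \ref{thm:limit} provides one for the purpose of isolating semisimple orbital integrals.

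The results here are local, and we do not carry out the global applications. We do not prove the existence of transfer at regular elements. We also do not treat endoscopy at inseparable elements, which would require a study of transfer factors on varying tori.

\subsection{Outline of the paper}
In \S\ref{sec:norm} we fix the norm mapping, and in \S\ref{sec:back} we collect properness statements for orbit maps. In \S\ref{sec:limit} we prove a continuity theorem containing Theorem \ref{thm:limit}. We stabilize it in \S\ref{sec:ss} and deduce Theorems \ref{thm:bc} and \ref{thm:endo}. In \S\ref{sec:insep} we describe inseparable elements and their centralizers, and in \S\ref{sec:end} we prove Theorem \ref{thm:insep}.

Several ideas are borrowed. The approach to a singular element along an elliptic torus, and the cohomological count in \S\ref{sec:stab}, come from \cite{Kot88}. The use of Euler characteristics of fixed point sets goes back to \cite{Ser,Rog,Kot88}. Non-archimedean absolute values on the coefficients were used in harmonic analysis by Dat \cite{Dat}. The arguments with buildings in \S\ref{sec:back} are in the spirit of Parreau \cite{Par}, and the word ``primitive'' is that of Labesse and Lemaire \cite{LL}. Proposition \ref{prop:prim} is related to Gille's theorem on unipotent subgroups \cite{Gil} and to the classification of superbasic elements in \cite{GHKR}.

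\section{Norm Mapping and Stable Conjugacy}\label{sec:norm}

\subsection{Twisted Conjugacy}
Put $R=\Res_{E/F}G_E$, and write $R_J=\Res_{E/F}J_E$ for an $F$-group $J$. Identify $R(F^s)$ with $G(F^s)^r$ so that $\delta\in G(E)=R(F)$ becomes $(\delta,\theta\delta,\dots,\theta^{r-1}\delta)$. Then $\theta$ extends to the $F$-automorphism $(x_1,\dots,x_r)\mapsto(x_2,\dots,x_r,x_1)$ of $R$. Its fixed group is the diagonal copy of $G$. The group $\Gamma$ acts coordinatewise, followed by a cyclic shift.

Write $g*x=gx\theta(g)^{-1}$. For $\gamma\in G(F^s)$ put $\gamma^\natural=(\gamma,1,\dots,1)$, so that $N\gamma^\natural=\gamma$. An element $x\in R(F^s)$ lies in the orbit of $\gamma^\natural$ if and only if $x_1\cdots x_r$ is conjugate to $\gamma$. The stabilizer of $\gamma^\natural$ is the centralizer of $\gamma$ in the diagonal $G(F^s)$.

For $\delta\in G(E)$, let $C_\delta\subset R$ be the Zariski closure of the stabilizer of $\delta$ in $R(F^s)$. It is a smooth $F$-group, and $I_\delta=C_\delta^\circ$. The first projection identifies $C_\delta(E)$ with the centralizer of $N\delta$ in $G(E)$, and the Galois action of $\theta$ on it is $\theta_\delta=\Int(\delta)\circ\theta$. For elements denoted by the letter $\gamma$, all notation refers to the case $E=F$.

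Suppose that $\gamma\in G(F)$ and that $\delta=g*\gamma^\natural$ lies in $G(E)$. Put $n_\tau=g^{-1}\tau(g)$ for $\tau\in\Gamma$. Then $n_\tau*\tau(\gamma^\natural)=\gamma^\natural$. Hence the coordinates of $n_\tau$ commute with $\gamma$ and differ from each other by powers of $\gamma$. Therefore
\begin{equation*}\tag{2.1.1}\label{eq:twist}
\Int(g):(C_\gamma)_{F^s}\xrightarrow{\ \sim\ }(C_\delta)_{F^s}
\end{equation*}
is an inner twist: the action of $\tau$ on $C_\delta$ pulls back to $\Int(n_{\tau,1})\circ\tau$, where $n_{\tau,1}\in C_\gamma(F^s)$ is the first coordinate of $n_\tau$.

\subsection{Elliptic Tori}
Let $I$ be a connected reductive $F$-group. The following facts hold in every characteristic \cite[\S\S10.5, 10.6, 11.7]{KP}. The group $I$ has an elliptic maximal torus, that is, one which is anisotropic modulo the center. We have $H^1(F,I)=1$ if $I$ is semisimple and simply connected. In general there is a functorial bijection $H^1(F,I)=\pi_1(I)_{\Gamma,\tors}$.

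\begin{lem}\label{lem:tori}
Let $T$ be an elliptic maximal torus of $I$.
\begin{enumerate}[(a)]
\item The homomorphism $H^1(F,T)\to H^1(F,I)$ is surjective. The order $d(T,I)$ of its kernel depends only on the $\Gamma$-module $X_*(T)$ and its coroot lattice.
\item If $\psi:I\to I'$ is an inner twist, then $\psi\circ\Int(h)|_T$ is defined over $F$ for some $h\in I(F^s)$. Its image $T'$ is elliptic, and $d(T',I')=d(T,I)$.
\end{enumerate}
\end{lem}
\begin{proof}
The coinvariants of the coroot lattice are finite. So $X_*(T)_\Gamma\to\pi_1(I)_\Gamma$ is onto with finite kernel, which gives (a). Applying (a) to $I_\ad$ gives (b) with $h\in I_\ad(F^s)$. Only the image of $h$ in $I_\ad/T_\ad=I/T$ matters, and $I(F^s)\to(I/T)(F^s)$ is onto.
\end{proof}

\subsection{Norms and Stable Orbital Integrals}\label{sec:norms}
Let $N\delta$ be semisimple. Put $\cD(I_\delta)=\ker[H^1(F,I_\delta)\to H^1(F,R)]$. A class $c\in\cD(I_\delta)$ is represented by a cocycle $g^{-1}\tau(g)$ with $g\in R(F^s)$. The element $\delta_c=g*\delta$ lies in $G(E)$ and is well defined up to $\theta$-conjugacy, and $I_{\delta_c}$ is an inner form of $I_\delta$. We set
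\begin{equation*}\tag{2.3.1}\label{eq:SO}
SO_{\delta\theta}(\phi)=\sum_{c\in\cD(I_\delta)}e(I_{\delta_c})\,TO_{\delta_c\theta}(\phi).
\end{equation*}
Here $e$ is the sign of \cite{Kot83}. The measures on inner forms are compatible, in the sense that they come from corresponding invariant differential forms. Collecting the classes $c$ which give the same $\theta$-conjugacy class produces the usual factors $a(\delta')$ of \cite[(4.1.1)]{Jia}.

\begin{defn}
A semisimple element $\gamma\in G(F)$ is a \emph{norm} of $\delta\in G(E)$ if $\delta=g*\gamma^\natural$ for some $g\in R(F^s)$ such that $g^{-1}\tau(g)\in R_{I_\gamma}(F^s)$ for all $\tau\in\Gamma$.
\end{defn}

If $C_\gamma$ is connected, this just says that $N\delta$ is $G(F^s)$-conjugate to $\gamma$. This is the case if $\gamma$ is strongly regular or $G_\der$ is simply connected. In general, lifting $g$ and $\delta$ to a $z$-extension recovers the definition of \cite{Kot82} and \cite[\S2]{Jia}.

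\begin{lem}\label{lem:norm}
Let $\gamma\in G(F)$ be semisimple and let $T$ be an elliptic maximal torus of $I_\gamma$. Let $t\in T(F)$ be such that $t^r\gamma$ is strongly regular.
\begin{enumerate}[(a)]
\item If $\gamma$ is a norm of $\delta$, there is an $F$-embedding $j:T\to I_\delta$, independent of $t$ and induced by an inner twist $I_\gamma\to I_\delta$, such that $t^r\gamma$ is a norm of $j(t)\delta$.
\item If $t^r\gamma$ is a norm, then so is $\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \eqref{eq:twist} and Lemma \ref{lem:tori}(b), we may choose $g$ with $\delta=g*\gamma^\natural$ so that $j=\Int(g)|_T$ is defined over $F$. Then $j(t)\delta=g*(t\gamma^\natural)$, and $N(t\gamma^\natural)=t^r\gamma$.

(b) Suppose that $t^r\gamma$ is a norm of $\delta'$, and write $\delta'=g*(t\gamma^\natural)$. Then $g^{-1}\tau(g)$ commutes with $t^r\gamma$, so it lies in $R_T(F^s)$. Hence $gtg^{-1}$ is rational. So is $g*\gamma^\natural=(gtg^{-1})^{-1}\delta'$, and $\gamma$ is a norm of this element.
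\end{proof}

\section{Background}\label{sec:back}

\subsection{Complete Reducibility}
Let $k$ be a separable algebraic extension of $F$. An element of $G(k)$ is \emph{primitive over $k$} if it lies in no proper parabolic $k$-subgroup. It is \emph{completely reducible} if every parabolic $k$-subgroup containing it has a Levi $k$-subgroup containing it. Semisimple elements are completely reducible. By \cite[Thm.~1.1]{BMR10}, complete reducibility is unaffected by separable extensions of $k$. In particular it is invariant under $G(F^s)$-conjugacy.

The closure of any conjugacy class in $G(F)$ contains a completely reducible element, namely the projection to a Levi factor of a minimal parabolic containing the given element \cite{BMR20}. So elements with closed class are completely reducible. The converse follows from part (b) of the next lemma.

\subsection{Properness of Orbit Maps}
\begin{lem}\label{lem:proper}
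Let $\omega\subset G(F)$ be compact.
\begin{enumerate}[(a)]
\item The primitive elements form an open subset of $G(F)$. If $\Omega$ is a compact set of primitive elements, then $\{x\in G(F):x^{-1}\Omega x\cap\omega\neq\emptyset\}$ is compact modulo $Z(G)^\circ(F)$.
\item If $\gamma$ is completely reducible, then $\{x\in G(F):x^{-1}\gamma x\in\omega\}$ is compact modulo $C_\gamma(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the reduced building of $G(F)$, with a base vertex $o$. It is a locally compact CAT(0) space on which $G(F)/Z(G)^\circ(F)$ acts properly. The stabilizers of its points at infinity are the proper parabolic $F$-subgroups. The displacement function of an isometry is convex.

(a) Openness follows from the compactness of flag varieties. Suppose that $\gamma_n\to\gamma$ in $\Omega$, that $x_n^{-1}\gamma_nx_n\in\omega$, and that $x_no\to\infty$. The displacement of $\gamma_n$ is uniformly bounded at $o$ and at $x_no$, hence on the segment joining them. A subsequence of these segments converges to a ray, on which $\gamma$ has bounded displacement. So $\gamma$ fixes a point at infinity, a contradiction.

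(b) Suppose that $x_n^{-1}\gamma x_n\in\omega$ and that the distance from $x_no$ to $C_\gamma(F)o$ tends to infinity. Translating by $C_\gamma(F)$, we may assume that this distance is attained at $o$. As before we obtain a ray whose endpoint $\xi$ is fixed by $\gamma$, and the point at time $t$ on this ray is at distance $t$ from $C_\gamma(F)o$. Now $\gamma$ lies in a Levi factor of the stabilizer of $\xi$. The maximal split central torus $A$ of this Levi factor lies in $C_\gamma$, and $\xi$ is a direction in $X_*(A)\otimes\mathbb{R}$. So the ray stays at bounded distance from $A(F)o$, a contradiction.
\end{proof}

\begin{lem}\label{lem:twproper}
\begin{enumerate}[(a)]
\item For a smooth affine $F$-group $J$, the map $J(F)\backslash J(E)\to J(E)$, $x\mapsto x^{-1}\theta(x)$, is proper.
\item If $N\delta$ is completely reducible, then the map $C_\delta(F)\backslash G(E)\to G(E)$, $x\mapsto x^{-1}*\delta$, is proper.
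\end{enumerate}
\end{lem}
\begin{proof}
(a) The morphism $J\backslash R_J\to R_J$ is a closed immersion, since over $F^s$ it is an isomorphism onto $\{x_1\cdots x_r=1\}$. As $J$ is smooth, $J(F)\backslash J(E)$ is open and closed in $(J\backslash R_J)(F)$.

(b) If $x^{-1}*\delta$ stays in a compact set, then so does its norm $x^{-1}(N\delta)x$. By Lemma \ref{lem:proper}(b) over $E$, we may assume that $x\in C_\delta(E)$. Then $x^{-1}*\delta=x^{-1}\theta_\delta(x)\delta$, and (a) applies to $J=C_\delta$.
\end{proof}

\section{The $p$-adic Limit Formula}\label{sec:limit}

\subsection{Counting Infinite Sets}
Let $u$ be a permutation of a set $Y$, and let $Y_n$ be the fixed set of $u^{p^n}$. We say that $Y$ is \emph{$p$-finite} if every $Y_n$ is finite and $Y=\bigcup_nY_n$. Let $h:Y\to\C$ be $u$-invariant and $p$-adically bounded. If $Y'\supset Y_n$ is finite and $u$-stable, then $Y'\setminus Y_n$ is a union of orbits of length divisible by $p^{n+1}$. Hence
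\begin{equation*}\tag{4.1.1}\label{eq:est}
\Big|\sum_{Y'}h-\sum_{Y_n}h\Big|_p\le p^{-n-1}\sup|h|_p .
\end{equation*}
So the limit $\sum^*_Yh=\lim_n\sum_{Y_n}h$ exists, and it may be computed with any exhaustion of $Y$ by finite $u$-stable sets. We write $\#^*Y$ when $h=1$.

Let $\cC$ be a locally profinite group. A \emph{model} for $\cC$ is a locally finite simplicial complex $\cB$ with a CAT(0) metric and an isometric simplicial action of $\cC$, subject to three conditions: stabilizers are compact and open, there are finitely many orbits of simplices, and each simplex $\sigma$ is fixed pointwise by its stabilizer $\cC_\sigma$. Following Serre \cite[\S3]{Ser}, choose a left Haar measure $\mu$ and define the \emph{Euler--Poincar\'e measure}
\[
\mu^\EP=\Big(\sum_{\sigma\bmod\cC}\frac{(-1)^{\dim\sigma}}{\mu(\cC_\sigma)}\Big)\mu .
\]

\begin{lem}\label{lem:EP}
Suppose that $\cC$ has a model. Let $u\in\cC$ satisfy $u^{p^n}\to1$, and suppose that $\cC/U$ is $p$-finite for one compact open subgroup $U$. Then the same holds for all $U$, and
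\[
\#^*(\cC/U)\cdot\mu^\EP(U)=1 .
\]
In particular $\mu^\EP$ is nonzero and independent of the model, and $\cC$ is unimodular.
\end{lem}
\begin{proof}
Let $U'\subset U$ have index $m$. The map $\cC/U'\to\cC/U$ sends fixed points to fixed points, and the fibre over a point fixed by $u^{p^n}$ is fixed pointwise by $u^{p^{n+m}}$. So one of these sets is $p$-finite if and only if the other is. Pulling back an exhaustion gives $\#^*(\cC/U')=m\,\#^*(\cC/U)$. Hence $\#^*(\cC/U)=v/\mu(U)$ for a constant $v$.

For large $n$, the fixed set of $u^{p^n}$ in $\cB$ is a nonempty finite convex subcomplex, so its Euler characteristic is $1$. Count its simplices orbit by orbit and let $n\to\infty$. This gives
\[
\sum_{\sigma\bmod\cC}(-1)^{\dim\sigma}\,\#^*(\cC/\cC_\sigma)=1,
\]
which is the stated formula. Finally, $\#^*(\cC/U)$ does not change when $U$ is conjugated, so $\cC$ is unimodular.
\end{proof}

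For a connected reductive $F$-group $I$, let $A_I$ be its maximal split central torus, and put
\[
\Lambda_I=\{\lambda(\varpi):\lambda\in X_*(A_I)\}.
\]
The barycentric subdivision of the reduced building is a model for $I(F)/\Lambda_I$. We denote by $\mu_I$ the signed measure on $I(F)$ whose quotient by the counting measure on $\Lambda_I$ is $\mu^\EP$. If $I$ is a torus, then $I(F)/\Lambda_I$ has volume $1$. For semisimple $N\delta$, the integral $TO^\EP_{\delta\theta}$ is the one formed with $\mu_{I_\delta}$.

\subsection{The Continuity Theorem}\label{sec:cont}
Let $\delta\in G(E)$ and let $Z\subset C_\delta$ be an $F$-torus. View $Z_E$ as a torus in $G_E$, and let $L$ be its centralizer. We assume that $Z_E$ is the identity component of the center of $L$. Put $\Lambda=\Lambda_Z$ and $X=L(E)\delta$. For every $\delta'\in X$ we have $Z\subset C_{\delta'}$ and $N\delta'\in L(E)$. Let $X^{\rm pr}$ be the open subset of those $\delta'$ for which $N\delta'$ is primitive over $E$ as an element of $L$.

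Choose $u\in Z(F)$ very close to $1$, with $\alpha(u)\ne1$ for every nontrivial weight $\alpha$ of $Z_E$ on $\mathrm{Lie}\,G_E$. Then $u^{p^n}\to1$, and no $\alpha(u)$ is a root of unity. So every $u^{p^n}$ has connected centralizer $L$ in $G_E$.

\begin{lem}\label{lem:finite}
Let $K\subset G(E)$ be a compact open subgroup. Let $\Omega\subset X^{\rm pr}$ and $\omega\subset G(E)$ be compact, with $K*\omega=\omega$. Then
\[
Y=\{x\in\Lambda\backslash G(E)/K:\ x^{-1}*\delta'\in\omega\text{ for some }\delta'\in\Omega\}
\]
is $p$-finite for left translation by $u$.
\end{lem}
\begin{proof}
The set $Y$ is $u$-stable because $u*\delta'=\delta'$, and each of its points is fixed by some $u^{p^n}$. Let $x$ represent a point of $Y_n$. Then $\lambda u^{p^n}\in xKx^{-1}$ for some $\lambda\in\Lambda$. As $u$ commutes with $\lambda$ and generates a bounded group, $\lambda=1$. Thus $x^{-1}u^{p^n}x\in K$.

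We now modify $x$ three times, each time by a right factor in a fixed compact set, enlarging $\omega$ accordingly. By Lemma \ref{lem:proper}(b) for the semisimple element $u^{p^n}$, we may assume that $x\in L(E)$. The element $x^{-1}(N\delta')x$ lies in the compact set $N(\omega)$, so by Lemma \ref{lem:proper}(a) for $L$ we may assume that $x\in Z(E)$. Then $x^{-1}*\delta'=x^{-1}\theta_\delta(x)\delta'$, so by Lemma \ref{lem:twproper}(a) we may assume that $x\in Z(F)$. Since $Z(F)/\Lambda$ is compact, $Y_n$ is finite.
\end{proof}

Call a pair $(\delta',\cC)$ \emph{good} if the following conditions hold:
\begin{itemize}
\item $\delta'\in X^{\rm pr}$, and $N\delta'$ is completely reducible in $G(E)$;
\item $\cC$ is an open subgroup of finite index in $C_{\delta'}(F)$ which contains $Z(F)$ and centralizes $\Lambda$;
\item $\cC/\Lambda$ has a model.
\end{itemize}
By Lemma \ref{lem:finite} with $\Omega=\{\delta'\}$ and $\omega=K*\delta'$, the orbit of the base point of $\Lambda\backslash G(E)/K$ under $\cC$ is $p$-finite. So Lemma \ref{lem:EP} applies to $\cC/\Lambda$. We obtain a nonzero signed Haar measure on $\cC$, and we define $TO^\EP_{\delta'\theta}(\phi)$ as the corresponding integral over $\cC\backslash G(E)$.

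If $\delta'\in X^{\rm pr}$ has strongly regular norm, then $C_{\delta'}$ is a torus which is anisotropic modulo $Z$. In this case $(\delta',C_{\delta'}(F))$ is good, and the notation agrees with the earlier one.

\begin{thm}\label{thm:cont}
For every $\phi\in C_c^\infty(G(E))$ there is a continuous function $\Phi:X^{\rm pr}\to(\C,|\cdot|_p)$ such that $\Phi(\delta')=TO^\EP_{\delta'\theta}(\phi)$ for every good pair $(\delta',\cC)$.
\end{thm}
\begin{proof}
Choose $K$ such that $\phi$ is invariant under $\theta$-conjugation by $K$. Let $\omega$ be the support of $\phi$, let $\Omega\subset X^{\rm pr}$ be compact and open, and let $Y$ be as in Lemma \ref{lem:finite}. For $\delta'\in\Omega$ put
\[
\Phi(\delta')=\vol(K)\sideset{}{^*}\sum_{x\in Y}\phi(x^{-1}*\delta').
\]
The value does not depend on $\Omega$. The sums over the finite sets $Y_n$ are locally constant in $\delta'$. They converge uniformly by \eqref{eq:est}, since $\phi$ takes finitely many values. So $\Phi$ is continuous.

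Let $(\delta',\cC)$ be good. By Lemma \ref{lem:twproper}(b), the points $x\in Y$ with $\phi(x^{-1}*\delta')\neq0$ form finitely many orbits under $\cC$. The stabilizer of $x$ in $\cC/\Lambda$ is the isomorphic image of $\cC\cap xKx^{-1}$. Apply Lemma \ref{lem:EP} to each orbit. This gives
\[
\Phi(\delta')=\sum_{x\in\cC\backslash G(E)/K}\frac{\vol(K)}{\mu^\EP(\cC\cap xKx^{-1})}\,\phi(x^{-1}*\delta')=TO^\EP_{\delta'\theta}(\phi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Take $Z=T$. Then $L=T_E$ is a maximal torus of $G_E$, so $X^{\rm pr}=X$. Since $T$ is elliptic, $\Lambda_T=\Lambda_{I_\delta}$, and therefore $(\delta,I_\delta(F))$ is good. Now apply Theorem \ref{thm:cont}.
\end{proof}

\subsection{Comparison of Measures}
The next lemma is due to Kottwitz in characteristic $0$ \cite[Thm.~1]{Kot88}. We repeat his computation to show that the characteristic plays no role.

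\begin{lem}\label{lem:compat}
As $I$ runs through the inner forms of a given group, the measures $e(I)\mu_I$ are a fixed nonzero multiple of a compatible family of Haar measures.
\end{lem}
\begin{proof}
Identify two inner forms $I$ and $I'$ over the maximal unramified extension $F^{\rm un}$. We may do this so that their Frobenius actions $\sigma$ and $\sigma'$ preserve the same maximal $F^{\rm un}$-split torus $S$ and the same alcove in its apartment, and so that $S$ contains a maximal $F$-split torus of each group. Then $\sigma'=\Int(h)\circ\sigma$ with $h\in I_\ad(F^{\rm un})$.

Let $\cI$ be the Iwahori group scheme of the alcove, and put $V=X_*(S)\otimes\Q$. Write the Iwahori--Weyl group over $F^{\rm un}$ as $W_a\rtimes\Pi$, where $\Pi$ is the stabilizer of the alcove. An invariant $F$-rational top form which generates the top forms on $\cI$ serves for both groups, and it defines compatible measures $\nu$. Counting points on the special fibre gives
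\[
\nu(\cI(\mathcal O_F))=\det(1-q^{-1}\sigma\,|\,V)=(-1)^{\rk_FI}\,q^{-\dim V}\det(1-q\sigma\,|\,V).
\]
Next apply Lemma \ref{lem:EP} to $I(F)/\Lambda_I$. For $u$ take an element as in \S\ref{sec:cont}, in an elliptic maximal torus and so close to $1$ that it lies in $\cI(\mathcal O_F)$. Exhausting by unions of Iwahori double cosets, we get
\[
\mu_I(\cI(\mathcal O_F))^{-1}=[\Pi^\sigma:\Lambda_I]\,P_\sigma(q),\qquad P_\sigma(t)=\sum_{w\in W_a^\sigma}t^{\ell(w)} .
\]
We have $\Pi^\sigma=\Pi^{\sigma'}$. By Steinberg's twisted form of Bott's formula \cite[\S3]{St68}, the power series $\det(1-t\sigma\,|\,V)P_\sigma(t)$ depends only on the linear part of $\sigma$ modulo the finite Weyl group. So it is the same for $\sigma$ and $\sigma'$. Hence $(-1)^{\rk_FI}\nu/\mu_I$ is the same for $I$ and $I'$. Finally, $e(I)e(I')=(-1)^{\rk_FI-\rk_FI'}$ by \cite{Kot83}.
\end{proof}

Multiplying all the measures on centralizers by one constant does not affect the identities to be proved. So from now on we use the measures $e(I)\mu_I$, and \eqref{eq:SO} becomes
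\[
SO_{\delta\theta}(\phi)=\sum_{c\in\cD(I_\delta)}TO^\EP_{\delta_c\theta}(\phi).
\]

\section{Proof in the Semisimple Case}\label{sec:ss}

\subsection{Stabilization of the Limit Formula}\label{sec:stab}
\begin{prop}\label{prop:stab}
Let $\delta$ and $T$ be as in Theorem \ref{thm:limit}, and let $\kappa$ be a character of $H^1(F,I_\delta)$. Let $t_n\to1$ in $T(F)$, with $N(t_n\delta)$ strongly regular. Then
\[
\lim_{n}\sum_{c\in\cD(T)}\kappa(c)\,TO^\EP_{(t_n\delta)_c\theta}(\phi)=d(T,I_\delta)\sum_{c\in\cD(I_\delta)}\kappa(c)\,TO^\EP_{\delta_c\theta}(\phi).
\]
\end{prop}
\begin{proof}
Represent $c\in\cD(T)$ by a cocycle $g^{-1}\tau(g)$ with values in $T$. Then $\Int(g)$ is an $F$-isomorphism from $T$ onto an elliptic maximal torus of $I_{\delta_c}$, and $(t_n\delta)_c=(gt_ng^{-1})\delta_c$. By Theorem \ref{thm:limit}, the term indexed by $c$ tends to $\kappa(c)\,TO^\EP_{\delta_c\theta}(\phi)$. The set $\cD(T)$ is the inverse image of $\cD(I_\delta)$ in $H^1(F,T)$. By Lemma \ref{lem:tori}(a), it maps onto $\cD(I_\delta)$ with all fibres of size $d(T,I_\delta)$.
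\end{proof}

\subsection{Base Change}
\begin{proof}[Proof of Theorem \ref{thm:bc}]
Let $\gamma$ be semisimple and let $T$ be an elliptic maximal torus of $I_\gamma$. Nonempty open subsets of $T(F)$ are Zariski dense. So we can choose $t_n\to1$ in $T(F)$ with $\gamma_n=t_n^r\gamma$ strongly regular. Put $d=d(T,I_\gamma)$. Proposition \ref{prop:stab} for the trivial extension gives
\begin{equation*}\tag{5.2.1}\label{eq:stablim}
SO_{\gamma_n}(f)\longrightarrow d\cdot SO_\gamma(f).
\end{equation*}
If $\gamma$ is not a norm, then no $\gamma_n$ is a norm, by Lemma \ref{lem:norm}(b). Hence $SO_\gamma(f)=0$.

If $\gamma$ is a norm of $\delta$, then $\gamma_n$ is a norm of $\delta_n=j(t_n)\delta$, with $j$ as in Lemma \ref{lem:norm}(a). By Proposition \ref{prop:stab} and Lemma \ref{lem:tori}(b),
\[
SO_{\gamma_n}(f)=SO_{\delta_n\theta}(\phi)\longrightarrow d\cdot SO_{\delta\theta}(\phi).
\]
Comparing with \eqref{eq:stablim} proves \eqref{eq:match}.
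\end{proof}

\subsection{Endoscopy}\label{sec:endo}
We normalize $s$ to lie in $Z(\hat H)^\Gamma$, and we include the factor $\Delta_{IV}$ in $\Delta$. Matching means that $SO_t(f^H)=\sum_\gamma\Delta(t,\gamma)O_\gamma(f)$ for all strongly $G$-regular $t\in H(F)$. A semisimple element of $H$ is \emph{$(G,H)$-regular} if every root of $G$ which is trivial on it is a root of $H$. We use only two properties of $\Delta$. Let $T_H$ be a maximal $F$-torus of $H$, and let $t\in T_H(F)$ be strongly $G$-regular.
\begin{enumerate}[(1)]
\item If $T_H$ has no admissible $F$-embedding in $G$, then $\Delta(t,\cdot)=0$. If $j:T_H\to T\subset G$ is one, then $\Delta(t,\cdot)$ is supported on the stable class of $j(t)$, and
\[
\Delta(t,j(t)_c)=\kappa(c)\,\Delta(t,j(t)).
\]
Here $\kappa$ is the character of $H^1(F,T)=X_*(T)_{\Gamma,\tors}$ defined by $s$ or by $s^{-1}$, according to convention.
\item The function $t\mapsto\Delta(t,j(t))$ extends to a locally constant function on the set of $(G,H)$-regular elements of $T_H(F)$.
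\end{enumerate}
Both can be read off from the definition \cite[\S3]{LS87}, which is also the one used in characteristic $p$ in \cite{BI}. For (2), fix $a$-data and $\chi$-data for $T$. Then $\Delta_I$ and $\Delta_{III_1}$ are constant in $t$, and $\Delta_{III_2}$ is a continuous quasi-character. The terms $\Delta_{II}$ and $\Delta_{IV}$ are products of locally constant functions of the nonzero numbers $\alpha(j(t))-1$, where $\alpha$ runs over roots of $G$ outside $H$.

\begin{proof}[Proof of Theorem \ref{thm:endo}]
Part (a) follows from \eqref{eq:stablim}. For (b), choose $t_n\to1$ in $T_H(F)$ with $t_n\gamma_H$ strongly $G$-regular, and put $d=d(T_H,I_{\gamma_H})$. Then $SO_{t_n\gamma_H}(f^H)\to d\cdot SO_{\gamma_H}(f^H)$. If $j$ does not exist, the terms of this sequence vanish by (1), and we are done.

Otherwise, $j$ identifies the root data of $I_{\gamma_H}$ and $I_\gamma$ together with their Galois actions, because $\gamma_H$ is $(G,H)$-regular. So these groups are inner forms of each other, $T$ is elliptic in $I_\gamma$, and $d(T,I_\gamma)=d$. Since $s$ is trivial on the coroots of $H$, the character $\kappa$ factors through $H^1(F,I_\gamma)$. By (1) and (2), for large $n$ we have
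\[
SO_{t_n\gamma_H}(f^H)=\Delta(\gamma_H,\gamma)\sum_{c\in\cD(T)}\kappa(c)\,O^\EP_{(j(t_n)\gamma)_c}(f).
\]
Let $n\to\infty$, apply Proposition \ref{prop:stab}, and divide by $d$.
\end{proof}

\section{Inseparable Elements}\label{sec:insep}
From now on $\mathrm{char}\,F=p$. Thus $[F:F^p]=p$, and the only extension of $F^s$ of degree $m=p^a$ is $(F^s)^{1/m}$.

\subsection{Primitive Elements}
Let $L$ be a connected reductive $F$-group with $L_\der$ simply connected. Put $D=L/L_\der$, and let $\chi:L\to\fc$ be the adjoint quotient. Over $F^s$ we have $\fc=T/W$, where $T$ is a maximal torus with Weyl group $W$. The map $L\to D$ factors through $\fc$. By Steinberg \cite{St65}, the regular locus meets every geometric fibre of $\chi$, and $\chi$ is smooth on it. In particular, every point of $\fc(F^s)$ is the image of a regular element of $L(F^s)$.

\begin{prop}\label{prop:prim}
Let $\gamma\in L(F)$ be primitive over $F^s$. Then $\gamma$ is regular, and its semisimple part is central. Over $F^s$ we have $L_\der\cong\prod_i\SL_{m_i}$, where the $m_i$ are powers of $p$. The image of $\gamma$ in $\PGL_{m_i}(F^s)$ is represented by a matrix $u_i$ which generates a field of degree $m_i$ over $F^s$.
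\end{prop}
\begin{proof}
We may replace $F$ by finite separable extensions. In particular we assume that $L$ and $T$ are split.

\emph{Step 1: $\gamma$ is regular.} We may assume that there is a regular $y\in L(F)$ with $\chi(y)=\chi(\gamma)$. Choose strongly regular elements $\gamma_n\to\gamma$ in $L(F)$, with centralizers $T_n$. As $\chi$ is smooth at $y$, for large $n$ there are $y_n\in L(F)$ with $\chi(y_n)=\chi(\gamma_n)$ and $y_n\to y$. The elements $\gamma_n$ and $y_n$ differ by a class in $H^1(F,T_n)=X_*(T_n)_{\Gamma,\tors}$.

Put $w=|W|$. This cohomology group is killed by $w$, and the Frobenius $\sigma$ satisfies $\sigma^w=1$ on the inertia coinvariants of $X_*(T_n)$. Restriction to the unramified extension $F_1$ of degree $w^2$ is induced by $1+\sigma+\dots+\sigma^{w^2-1}=w(1+\sigma+\dots+\sigma^{w-1})$, so it is zero. Hence $y_n=x_n^{-1}\gamma_nx_n$ with $x_n\in L(F_1)$. By Lemma \ref{lem:proper}(a) over $F_1$, a subsequence of the $x_n$ converges modulo the center. So $\gamma$ is conjugate to $y$.

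\emph{Step 2: no element $y'\in L'(F^s)$ of a proper Levi subgroup $L'$ satisfies $\chi(y')=\chi(\gamma)$.} Otherwise, assume that $L'$ and $y'$ are defined over $F$. Choose $y'_n\to y'$ in $L'(F)$, strongly regular in $L$. By Step 1 there are $\gamma_n\to\gamma$ in $L(F)$ with $\chi(\gamma_n)=\chi(y'_n)$. The centralizer of $\gamma_n$, like that of $y_n'$, contains a non-central split torus. So $\gamma_n$ is not primitive, which contradicts Lemma \ref{lem:proper}(a).

\emph{Step 3: a $p$-subgroup of $W$.} Let $s\in T(\bar F)$ lie above $\chi(\gamma)$. Let $\Sigma$ be the root system of $L$, and put $\Sigma_s=\{\alpha\in\Sigma:\alpha(s)=1\}$. Since $L_\der$ is simply connected, the stabilizer $W_s$ of $s$ is the Weyl group of $\Sigma_s$. The map $T/W_s\to T/W$ is \'etale at the image of $s$. So the image of $s$ in $T/W_s$ is $F^s$-rational.

Let $P^\vee\supset Q^\vee$ be the coweight and coroot lattices of $\Sigma_s$. The stabilizer of an alcove in $P^\vee\rtimes W_s$ is isomorphic to $P^\vee/Q^\vee$, and it fixes a point $x$ of the alcove. Let $\Xi\subset W_s$ be the group of linear parts of its Sylow $p$-subgroup. The vectors $(1-\xi)x$, for $\xi\in\Xi$, represent the $p$-part of $P^\vee/Q^\vee$.

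Let $\lambda\in X^*(T)$ be fixed by $\Xi$. Then $\lambda$ vanishes on these vectors. So if $m$ is the prime-to-$p$ part of $|P^\vee/Q^\vee|$, then $m\lambda$ is integral on $P^\vee$. This means that $m\lambda=\beta+\lambda_0$, with $\beta\in\Z\Sigma_s$ and $\lambda_0$ fixed by $W_s$. Hence $\lambda(s)^m=\lambda_0(s)\in F^s$, and therefore $\lambda(s)\in F^s$.

If $\lambda$ is not fixed by $\Xi$, the sum of its $\Xi$-orbit takes the value $|\Xi\lambda|\,\lambda(s)=0$ at $s$. The orbit sums span the coordinate ring of $T/\Xi$. We conclude that the image of $s$ in $T/\Xi$ is $F^s$-rational.

\emph{Step 4: the root system.} Suppose that $\Xi$ fixes a non-central cocharacter. Then $\Xi$ lies in the Weyl group $W'$ of a proper Levi subgroup $L'$. The image of $s$ in $T/W'$ is $F^s$-rational, so it comes from $L'(F^s)$. This contradicts Step 2.

Therefore $\Sigma_s$ has the same rank as $\Sigma$, and the Sylow subgroup of Step 3 is transitive on the vertices of the alcove of each irreducible component of $\Sigma_s$. Each component is thus of type $A_{m_i-1}$, with $m_i$ a power of $p$. Any $\alpha\in\Sigma$ lies in the weight lattice of $\Sigma_s$, so $p^a\alpha\in\Z\Sigma_s$ for some $a$. Then $\alpha(s)^{p^a}=1$, and so $\alpha(s)=1$. Hence $\Sigma=\Sigma_s$ and $s$ is central. Finally, $u_i$ acts irreducibly on $(F^s)^{m_i}$ because $\gamma$ is primitive, so it generates a field of degree $m_i$.
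\end{proof}

\begin{cor}\label{cor:torsor}
In this situation, $L_\der(F^s)$ acts simply transitively by conjugation on the set $\{y\in L(F^s):\chi(y)=\chi(\gamma)\}$. The centralizer of $\gamma$ in $L(F^s)$ maps bijectively onto $D(F^s)$.
\end{cor}
\begin{proof}
Write such an element as $y=(y_i)\gamma$, with $y_i\in\SL_{m_i}(F^s)$. Its semisimple part is central. So $y_iu_i$ has a single eigenvalue, and it has the same determinant as $u_i$. As $m_i$ is a power of $p$, the two matrices have the same characteristic polynomial, which is irreducible. Thus $y_iu_i=x_iu_ix_i^{-1}$ for some $x_i\in\GL_{m_i}(F^s)$, which is unique up to $F^s[u_i]^\times$.

The determinant on $F^s[u_i]=(F^s)^{1/m_i}$ is $z\mapsto z^{m_i}$, a bijection onto $F^s$. So there is exactly one choice of $x_i$ in $\SL_{m_i}(F^s)$. This proves the first assertion. The second follows, since $L(F^s)\to D(F^s)$ is onto.
\end{proof}

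\subsection{Centralizers}\label{sec:cent}
From now on $G_\der$ is simply connected and $\gamma\in G(F)$ is completely reducible. Put $C=C_\gamma$. For large $a$ the element $\gamma^{p^a}$ is semisimple, and its centralizer $M$ is a connected reductive $F$-group independent of $a$. We have $\gamma\in M(F)$ and $C\subset M$.

Let $Z$ be a maximal torus of $C$. Put $L=Z_G(Z)$ and $S=C(F^s)\cap L(F^s)$. Since $L$ is a Levi subgroup of $G$ over $F^s$, its derived group is simply connected. For a cocharacter $\lambda$ of a group $J$, we write $P_J(\lambda)$ and $U_J(\lambda)$ for the usual subgroups \cite[\S2.1]{CGP}.

\begin{prop}\label{prop:cent}
\begin{enumerate}[(a)]
\item The element $\gamma$ is primitive in $L$ over $F^s$. We have $Z=Z(L)^\circ$ and $L\subset M$. The group $S$ is commutative and has no $p$-torsion.
\item The group $C^\circ$ is pseudo-reductive, and every central torus of $C^\circ$ is central in $M$.
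\item $C(F^s)=C^\circ(F^s)\cdot S$.
\end{enumerate}
\end{prop}
\begin{proof}
We work over $F^s$.

(a) The torus $Z(L)^\circ$ contains $Z$ and centralizes $\gamma$, so it equals $Z$. Suppose that $\gamma$ lies in a proper parabolic subgroup of $L$. Then it lies in a parabolic subgroup of $G$ whose Levi factors have centers of dimension greater than $\dim Z$. By complete reducibility, one of these Levi factors contains $\gamma$. This contradicts the maximality of $Z$. The other assertions follow from Proposition \ref{prop:prim} and Corollary \ref{cor:torsor}.

For (b) and (c) we use the following remark.
\begin{itemize}
\item[($\dagger$)] A nontrivial smooth connected unipotent subgroup $U\subset M$ which is normalized by $\gamma$ contains a nontrivial element of $C(F^s)$.
\end{itemize}
Indeed, the $p$-torsion of the center of $U(F^s)$ is a nonzero $\F_p$-vector space, on which $\gamma$ acts with $p$-power order.

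(b) Let $U$ be the $F^s$-unipotent radical of $C^\circ$. The centralizer of $Z$ in $U$ is smooth and its $F^s$-points lie in $S$, so it is trivial. Tori act trivially on wound unipotent groups \cite[App.~B]{CGP}, so $U$ is split. It therefore lies in the unipotent radical of a Borel subgroup of $G_{F^s}$. By Borel and Tits \cite[\S3]{BT}, there is a parabolic subgroup $P\subset G_{F^s}$ which contains the normalizer of $U$ and whose unipotent radical contains $U$. In particular $C\subset P$.

Since $\gamma$ lies in a Levi factor of $P$, we have $P=P_G(\lambda)$ for a cocharacter $\lambda$ of $C$. If $U\ne1$, then $U_M(\lambda)\neq1$, and so $U_M(-\lambda)\ne1$. Then ($\dagger$) gives an element of $C(F^s)$ outside $P$, a contradiction. So $C^\circ$ is pseudo-reductive. If $\lambda$ is a central cocharacter of $C^\circ$, then $U_C(\lambda)=1$, and ($\dagger$) shows that $U_M(\lambda)=1$.

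(c) Let $c\in C(F^s)$ and let $\lambda\in X_*(Z)$ be generic. After multiplying $c$ by an element of $C^\circ(F^s)$, we may assume that $c$ normalizes $Z$, and that $\lambda'=c\lambda c^{-1}$ lies in the same Weyl chamber for $C^\circ$ as $\lambda$. Then $U_C(\lambda)\cap U_C(-\lambda')=1$. By ($\dagger$), $U_M(\lambda)\cap U_M(-\lambda')=1$, that is, $P_M(\lambda)=P_M(\lambda')$. So $c$ normalizes $P_M(\lambda)$ and its Levi factor $L$. Hence $c\in L$.
\end{proof}

We need the classification of pseudo-reductive groups \cite[Thms.~5.1.1, 10.2.1]{CGP}, in the form it takes when $[F:F^p]=p$; see \cite[\S2.3]{Con}. For a pseudo-reductive $F$-group $J$, it provides a canonical homomorphism $\Res_{k/F}J'\to J$, with central kernel and with image $J_\der$. Here $k$ is a finite reduced $F$-algebra, and each fibre of $J'$ is simply connected semisimple, basic exotic or basic non-reduced. The group $J(F^s)$ is the product of the image of $(\Res_{k/F}J')(F^s)$ and the $F^s$-points of any Cartan subgroup.

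An exotic or non-reduced fibre has a canonical homomorphism to a simply connected semisimple group, defined over the same field or over its square root, which is bijective on separable points and on maximal tori. Moreover, a finite purely inseparable extension of a local function field is identified with that field by a power of Frobenius. After this identification, the Weil restriction is along a separable algebra. So the classification may be restated as follows.

\begin{prop}\label{prop:cgp}
For a pseudo-reductive $F$-group $J$ there are a simply connected semisimple $F$-group $\tilde J$ and a $\Gamma$-equivariant homomorphism $\rho:\tilde J(F^s)\to J(F^s)$ with the following properties.
\begin{enumerate}[(a)]
\item Automorphisms of $J_{F^s}$ induce automorphisms of $\tilde J_{F^s}$, compatibly with $\rho$, with composition and with $\Gamma$. The automorphism $\Int(\rho(x))$ induces $\Int(x)$.
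\item There is a bijection $Z\leftrightarrow\tilde Z$ between the maximal tori of $J_{F^s}$ and of $\tilde J_{F^s}$, together with isomorphisms $X_*(Z\cap J_\der)_\Q\cong X_*(\tilde Z)_\Q$. These are compatible with automorphisms and with $\Gamma$. The map $\rho$ induces a bijection $\tilde J(F^s)/\tilde Z(F^s)\to J(F^s)/Z_J(Z)(F^s)$.
\end{enumerate}
\end{prop}

Apply this to $J=C^\circ$, and write $\tilde C$ for $\tilde J$. \emph{From now on we choose $Z$ to be defined over $F$, with $\tilde Z$ anisotropic.} Then $A_Z$ is central in $C^\circ$, so $A_Z=A_M$ by Proposition \ref{prop:cent}(b). Put
\[
d=\big|\mathrm{im}[H^1(F,\tilde Z)\to H^1(F,S)]\big| .
\]

Write $N\delta\sim\gamma$ if $N\delta$ is $G(F^s)$-conjugate to $\gamma$. For such $\delta\in G(E)$, let $\cJ(\delta)$ be the set of embeddings $\Int(g)|_Z:Z_{F^s}\to(C_\delta)_{F^s}$, where $g$ runs over the elements of $R(F^s)$ with $g*\gamma^\natural=\delta$.

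\begin{lem}\label{lem:count}
If $N\delta\sim\gamma$, then the elements of $\cJ(\delta)$ which are defined over $F$ form exactly $d$ orbits under $C_\delta(F)$.
\end{lem}
\begin{proof}
Elements of $S$ act trivially on $X_*(\tilde Z)$, so they act on $\tilde C$ through $\tilde Z_\ad(F^s)$. By Propositions \ref{prop:cent}(c) and \ref{prop:cgp}, all of $C(F^s)$ acts on $\tilde C$ by inner automorphisms, and $C(F^s)/S=\tilde C(F^s)/\tilde Z(F^s)$. So the twist \eqref{eq:twist} defines an inner form $\tilde C_\delta$ of $\tilde C$, and $\cJ(\delta)$ is the correspondingly twisted form of $(\tilde C/\tilde Z)(F^s)$. By Lemma \ref{lem:tori}(b) it has a $\Gamma$-fixed point.

Take this point as base point. Since $S$ is commutative, $S$ and $\tilde Z$ become $\Gamma$-stable subgroups of $C_\delta(F^s)$ and $\tilde C_\delta$, with their original Galois actions. The orbits of $C_\delta(F)$ correspond to the image of the boundary map $\cJ(\delta)^\Gamma\to H^1(F,S)$. This map factors through the boundary map $\cJ(\delta)^\Gamma\to H^1(F,\tilde Z)$, which is onto because $H^1(F,\tilde C_\delta)=1$.
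\end{proof}

\subsection{The Euler--Poincar\'e Measure}
Let $N\delta\sim\gamma$. All elements of $\cJ(\delta)$ have the same restriction to $Z(M)^\circ$. It is defined over $F$, and its image is central in $C_\delta$. Let $\Lambda\subset C_\delta(F)$ be the image of $\Lambda_M=\Lambda_Z$.

\begin{lem}\label{lem:model}
The group $C_\delta(F)/\Lambda$ has a model.
\end{lem}
\begin{proof}
Let $M'$ be the centralizer of $(N\delta)^{p^a}$ in $G_E$, for large $a$. The automorphism $\theta_\delta$ acts on the reduced building of $M'(E)$. It has finite order, since $\theta_\delta^r=\Int(N\delta)$. Its fixed set $\cB$ is a nonempty convex subcomplex of the barycentric subdivision, and $C_\delta(F)\subset M'(E)$ acts on it.

The stabilizer of a point in $M'(E)$ is open, and it is compact modulo $Z(M')^\circ(E)$. By Lemma \ref{lem:twproper}(a) for the torus $Z(M)^\circ$, its subgroup of $\theta_\delta$-fixed elements is compact modulo $\Lambda$.

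It remains to prove cocompactness. Fix $o\in\cB$. Every point of $\cB$ is within a fixed distance of $xo$ for some $x\in M'_\der(E)$. Then $x^{-1}\theta_\delta(x)\in M'_\der(E)$ moves $o$ by a bounded amount, so it lies in a fixed compact set. By Lemma \ref{lem:twproper}(b), $x$ lies in a fixed compact set modulo $C_\delta(F)$.
\end{proof}

Let $j\in\cJ(\delta)$ be defined over $F$. By Proposition \ref{prop:cent}(a) and Lemma \ref{lem:model}, the pair $(\delta,C_\delta(F))$ is good for the torus $j(Z)$, in the sense of \S\ref{sec:cont}. So $C_\delta(F)$ is unimodular, and the Euler--Poincar\'e measure of $C_\delta(F)/\Lambda$ is nonzero. This defines the integrals $TO^\EP_{\delta\theta}(\phi)$ of Theorem \ref{thm:insep}, and also $O^\EP_{\gamma'}(f)$ by taking $E=F$. For semisimple $\gamma$ they are the integrals already defined.

\section{Proof in the Inseparable Case}\label{sec:end}

\subsection{Approximation by Regular Elements}
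Keep $\gamma$, $Z$, $L$ and $d$ as in \S\ref{sec:cent}, and let $\chi:L\to\fc$ and $D$ be attached to $L$. The map $Z\times L_\der\to L$, $(z,y)\mapsto z^ry\gamma$, is dominant. So we can choose $z_n\to1$ in $Z(F)$ and $y_n\to1$ in $L_\der(F)$ such that
\[
\gamma_n=z_n^r\,y_n\gamma
\]
is strongly regular in $G$. We may assume that every $y_n\gamma$ is primitive in $L$ over $E$. The centralizer $T_n$ of $\gamma_n$ lies in $L$, and it is also the centralizer of $y_n\gamma$ in $L$. Put $T_n'=T_n\cap L_\der$.

The orders of the groups $H^1(F,T'_n)$ are bounded in terms of the root datum of $L$. After passing to a subsequence, we may therefore assume that
\[
d'=\big|\mathrm{im}[H^1(F,T_n')\to H^1(F,T_n)]\big|
\]
is independent of $n$.

\begin{prop}\label{prop:inslim}
There are finitely many $\theta$-conjugacy classes $\delta$ with $N\delta\sim\gamma$. For every $\phi\in C_c^\infty(G(E))$,
\[
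\lim_n\sum_{N\delta'\sim\gamma_n}TO^\EP_{\delta'\theta}(\phi)=d\,d'\sum_{N\delta\sim\gamma}TO^\EP_{\delta\theta}(\phi),
\]
where both sums are over $\theta$-conjugacy classes in $G(E)$.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to the centralizers of $Z$.} Consider the $F$-embeddings $j:Z\to R$ of the form $\Int(g)|_Z$, with $g\in R(F^s)$. The cocycle $g^{-1}\tau(g)$ takes values in $R_L$, the centralizer of $Z$ in $R$. So these embeddings form finitely many $R(F)$-conjugacy classes. Put
\[
R_j=gR_Lg^{-1},\qquad X_j=g*R_L,\qquad \chi_j(g*x)=\chi(x_1\cdots x_r)\quad(x\in R_L).
\]
These objects depend only on $j$ and are defined over $F$. The group $R_j$ is the centralizer of $j(Z)$, and it equals $\Res_{E/F}L_j$ for a subgroup $L_j\subset G_E$. It acts on $X_j$ by $\theta$-conjugation, and $\chi_j:X_j\to\fc$ is invariant. For $a\in\fc(F)$, let $\mathcal X_j(a)$ be the set of $R_j(F)$-orbits in $\chi_j^{-1}(a)(F)$. Below, $j$ runs over representatives of the conjugacy classes.

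If $N\delta'\sim\gamma_n$, write $\delta'=g*\gamma_n^\natural$. The element $g$ is unique up to $T_n(F^s)$, so $\Int(g)|_Z$ is determined by $\delta'$ and is defined over $F$. This gives a bijection between the classes $\delta'$ with $N\delta'\sim\gamma_n$ and $\coprod_j\mathcal X_j(\chi(\gamma_n))$. Multiplication by $j(z_n)$ is a bijection from $\mathcal X_j(\chi(y_n\gamma))$ to $\mathcal X_j(\chi(\gamma_n))$.

By Corollary \ref{cor:torsor}, an element $\delta\in X_j(F)$ satisfies $\chi_j(\delta)=\chi(\gamma)$ if and only if $N\delta\sim\gamma$ and $j\in\cJ(\delta)$. By Lemma \ref{lem:count}, the set $\coprod_j\mathcal X_j(\chi(\gamma))$ therefore maps onto the set of classes $\delta$ with $N\delta\sim\gamma$, and all fibres have size $d$. It is now enough to fix $j$, to show that $\mathcal X_j(\chi(\gamma))$ is finite, and to prove
\begin{equation*}\tag{7.1.1}\label{eq:local}
\lim_n\sum_{\delta''\in\mathcal X_j(\chi(y_n\gamma))}TO^\EP_{j(z_n)\delta''\theta}(\phi)=d'\sum_{\delta\in\mathcal X_j(\chi(\gamma))}TO^\EP_{\delta\theta}(\phi).
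\end{equation*}

\emph{Step 2: the fibre over $\chi(\gamma)$.} The derived group $R'_j$ of $R_j$ is simply connected. The quotient $\bar X_j$ of $X_j$ by left translation under $R_j'$ is a torsor under $R_D$, and it has a norm map to $D$. Let $B$ be the set of $b\in\bar X_j(F)$ whose norm is the image $\bar\gamma\in D(F)$ of $\gamma$. Every $F$-point of $X_j$ over $\chi(\gamma)$ or over $\chi(y_n\gamma)$ maps to $B$. The map $R_j(F)\to D(E)$ is onto and $H^1(\Gal(E/F),D(E))$ is finite. So $R_j(F)$ has finitely many orbits on $B$.

Fix $b\in B$, and let $X_{j,b}\subset X_j$ be the fibre over $b$. Over $F^s$ it consists of the tuples $(x_1,\dots,x_r)\in L^r$ with prescribed images in $D$. The map $x\mapsto x_1\cdots x_r$ is smooth onto $L_\der\gamma$. It identifies the $R_j'(F^s)$-orbits with the $L_\der(F^s)$-conjugacy classes, and it preserves stabilizers.

By Corollary \ref{cor:torsor}, the $F^s$-points of $X_{j,b}$ over $\chi(\gamma)$ thus form a torsor under $R'_j(F^s)$. Since $H^1(F,R_j')=1$, this torsor has a rational point $\delta_b$, and all its rational points lie in $R_j'(F)*\delta_b$. Hence $\mathcal X_j(\chi(\gamma))$ is in bijection with the finite set $B/R_j(F)$.

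\emph{Step 3: the fibre over $\chi(y_n\gamma)$.} Since $\gamma$ is regular in $L$, the map $\chi_j$ from $X_{j,b}$ to the fibre of $\fc\to D$ over $\bar\gamma$ is smooth at $\delta_b$. So for large $n$, $X_{j,b}$ has a rational point over $\chi(y_n\gamma)$. The $F^s$-points of $X_{j,b}$ over $\chi(y_n\gamma)$ form a single $R_j'(F^s)$-orbit. The stabilizer of a rational point in $R_j'$ is isomorphic to $T_n'$, and its stabilizer in $R_j$ is isomorphic to $T_n$.

The $R_j'(F)$-orbits of rational points are therefore classified by $H^1(F,T_n')$. Two of them are $R_j(F)$-conjugate exactly when their classes have the same image in $H^1(F,T_n)$. So for large $n$, exactly $d'$ elements of $\mathcal X_j(\chi(y_n\gamma))$ lie above the orbit of $b$.

\emph{Step 4: these $d'$ orbits approach $\delta_b$.} Let $\delta''_n\in X_{j,b}(F)$ be any sequence of points with $\chi_j(\delta_n'')=\chi(y_n\gamma)$. The element $N\delta_n''\in L_j(E)$ has centralizer $(T_n)_E$, which is anisotropic modulo the center. So $\theta_{\delta_n''}$ has bounded orbits on the reduced building of $L_j(E)$, and hence it has a fixed point.

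The group $R'_j(F)=L_{j,\der}(E)$ acts properly and cocompactly on this building. After $\theta$-conjugation by it, we may assume that the fixed points lie in a bounded set. Since $\delta_n''\in R_j'(F)\,\delta_b$, the elements $\delta_n''$ then lie in a compact set. Each limit point lies in $X_{j,b}(F)$ over $\chi(\gamma)$, hence in $R_j'(F)*\delta_b$ by Step 2. As the sequence was arbitrary, each neighbourhood of $\delta_b$ meets all $d'$ orbits of Step 3 once $n$ is large.

So we can choose representatives $\delta_n''$ of these orbits with $j(z_n)\delta''_n\to\delta_b$. Apply Theorem \ref{thm:cont} to the torus $j(Z)$, for which $X=X_j(F)$. It gives $TO^\EP_{j(z_n)\delta_n''\theta}(\phi)\to TO^\EP_{\delta_b\theta}(\phi)$. Summing over the $d'$ orbits and over $B/R_j(F)$ proves \eqref{eq:local}.
\end{proof}

\subsection{End of Proof}
\begin{proof}[Proof of Theorem \ref{thm:insep}]
The element $\gamma$ is completely reducible, by \S\ref{sec:back}. Since $\phi$ and $f$ are associated at $\gamma_n$,
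\[
\sum_{\gamma'\sim\gamma_n}O^\EP_{\gamma'}(f)=\sum_{N\delta'\sim\gamma_n}TO^\EP_{\delta'\theta}(\phi).
\]
Apply Proposition \ref{prop:inslim} to the right side. Apply it also to the left side, for the trivial extension and with $z_n^r$ in place of $z_n$. The positive integers $d$ and $d'$ do not depend on the extension. Dividing by $dd'$ gives the theorem.
\end{proof}

\begin{rem}
In the proofs of Theorems \ref{thm:bc} and \ref{thm:insep}, for large $n$ the element $\gamma_n$ is a norm exactly when $\gamma$ is. So the two cases of \eqref{eq:match} propagate separately. The identity at a norm uses only the identities at strongly regular norms, and the vanishing at a non-norm uses only the vanishing at strongly regular non-norms. Corollary \ref{cor:fl} follows by applying this, and Theorem \ref{thm:endo}, to the pairs of functions in \cite{Jia} and \cite{BI}.
\end{rem}

\end{document}
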